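\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Sq}{Sq}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}

\begin{document}

\title[The Yagita invariant of the mapping class group]{The Yagita invariant of the mapping class group\\ at irregular primes and at the prime $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1994 Glover, Mislin and Xia computed the Yagita invariant of the mapping class group $\Gamma_g$ of a closed orientable surface at odd regular primes. We compute it at every odd prime, by determining the contribution of each subgroup of order $p$ from its fixed point data. We also compute it at the prime $2$ for every genus $g\geqslant 2$ other than $9$, $13$ and $25$, where we obtain it up to a factor of $2$. The upper bounds come from Chern classes of bundles of higher differentials. The lower bounds come from normalizers of cyclic and quaternion subgroups, combined at the prime $2$ with homological stability for configuration spaces of branch points.
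\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a group of finite virtual cohomological dimension and let $\pi\leqslant\Gamma$ be a subgroup of prime order $p$, so that $H^*(\pi;\Z)=\Z[u]/(pu)$ with $u$ of degree $2$. Denote by $m(\pi,\Gamma)$ the greatest common divisor of the integers $k>0$ for which the restriction $H^{2k}(\Gamma;\Z)\to H^{2k}(\pi;\Z)$ is non-zero. The \emph{Yagita invariant} $Y(\Gamma,p)$ is the least common multiple of the numbers $2m(\pi,\Gamma)$ over all such $\pi$ \cite{Yag,Tho}. It equals the $p$-period when the Farrell cohomology of $\Gamma$ is $p$-periodic. In general it divides $d$ whenever $\Gamma$ acts freely, properly discontinuously and trivially on homology on a space $S^{d-1}\times\dots\times S^{d-1}\times\mathbb R^n$; see \cite{GLT}.

Let $S_g$ be a closed oriented surface of genus $g\geqslant2$ and let $\Gamma_g$ be its mapping class group. Every element $f\in\Gamma_g$ of order $p$ is represented by an automorphism of order $p$ of some complex structure on $S_g$. Write $h$ for the genus of the quotient and, for $j\in\F_p^\times$, write $n_j$ for the number of fixed points at which $f$ rotates through $j/p$ of a full turn. These numbers are the \emph{fixed point data} of $f$. With $n=\sum n_j$ they satisfy
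\begin{equation}\label{RH}
2g-2=p(2h-2)+n(p-1).
\end{equation}

If $p$ is odd and does not divide $g-1$, then $\Gamma_g$ is $p$-periodic, and its $p$-period was found by H.~Glover, G.~Mislin and Y.~Xia in \cite{GMX92}. In \cite{GMX94} the same authors computed $Y(\Gamma_g,p)$ for all odd \emph{regular} primes, with partial results for the other odd primes. The invariant has since been computed for general linear and symplectic groups of large rank at all primes \cite{GLT,BL}. For $\Gamma_g$, as far as we know, the irregular primes and the prime $2$ have remained open. Our first result concerns the prime $2$.

\begin{mainthm}\label{main2}
Let $g=2^\alpha l+1\geqslant2$ with $l$ odd. If $g\neq 9,13,25$, then
$$
Y(\Gamma_g,2)=\begin{cases}2^{\alpha+1}&\text{if $l=1$ and $\alpha\geqslant1$,}\\ 2^{\alpha+2}&\text{otherwise.}\end{cases}
$$
For $g=9,13,25$ the invariant is either this number or half of it.
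\end{mainthm}

We have not been able to decide those three genera. To the best of our recollection the value $4$ for even $g$ is due to Xia, and we do not claim that case as new.

At odd primes we determine each $m(\pi,\Gamma_g)$ separately. For $\pi=\langle f\rangle$, let $s(\pi)$ be the order of the group $\{c\in\F_p^\times\mid n_{cj}=n_j\text{ for all }j\}$. Let $d(\pi)$ be the largest $d\geqslant0$ such that $p^d$ divides $h-1$ and every $n_j$, and $\sum_j (n_j/p^d)\,j^{-1}=0$ in $\F_p$. The value $d=0$ always satisfies these conditions, and $p^{d(\pi)}$ divides $g-1$ by \eqref{RH}.

\begin{mainthm}\label{mainodd}
Let $p$ be an odd prime and let $\pi\leqslant\Gamma_g$ have order $p$. Then $m(\pi,\Gamma_g)=s(\pi)\,p^{d(\pi)}$.
\end{mainthm}

It follows that the regularity hypothesis of \cite{GMX94} can be dropped.

\begin{maincor}\label{cor}
Let $p$ be any odd prime and let $g=p^\alpha l+1$ with $\alpha\geqslant1$ and $p\nmid l$. Then $Y(\Gamma_g,p)=2(p-1)p^\alpha$ if $l=ip+j(p-1)/2$ for some integers $i\geqslant0$ and $j\geqslant2$. Otherwise $Y(\Gamma_g,p)=2(p-1)p^{\alpha-1}$.
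\end{maincor}

The plan of the proofs is taken from the work of N.~Colin, R.~Jim\'enez Rolland and M.~Xicot\'encatl \cite{CJX} on non-orientable surfaces with marked points, which builds on Q.~Lu's paper \cite{Lu}. They bound the Yagita invariant from above with a characteristic class of the tangent plane at a fixed point. They bound it from below by conjugating a periodic map to one of its powers, through an automorphism of the orbifold group. Chern classes and normalizers of cyclic subgroups are also the tools of \cite{GMX92,GMX94}, and we claim no novelty for the method of Section \ref{odd}.

\medskip

\noindent{\bf Outline.} In Section \ref{upper} we replace the tangent plane at a marked point by the spaces of holomorphic $q$-differentials for all $q\geqslant2$. Together they detect the rotation at every fixed point, and this gives the upper bounds. Section \ref{odd} contains the matching lower bound at odd primes and the proofs of Theorem \ref{mainodd} and Corollary \ref{cor}. In Section \ref{two} we use normalizers of generalized quaternion groups to prove Theorem \ref{main2}.

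The main new ingredient is Theorem \ref{remove}, which is needed for $l=1,3,5$, where our quaternion actions are not available. We let the quaternion group act on a surface of larger genus and show that the resulting obstruction involves only cohomology in degrees $O(\log g)$. Homological stability then allows us to remove the surplus branch points, although the action itself does not survive their removal.

\section{An upper bound for the Yagita invariant}\label{upper}

In this section $p$ is any prime. Fix a complex structure on $S_g$ and an automorphism $f$ of order $p$, and put $\pi=\langle f\rangle$. Let $K$ be the canonical bundle and let $\zeta=\exp(2\pi\sqrt{-1}/p)$. For $j\in\F_p^\times$ and $q\geqslant2$, let $\mu(j,q)$ be the dimension of the $\zeta^j$-eigenspace of $f^*$ on $H^0(S_g,K^q)$. We write $\langle c\rangle\in\{0,\dots,p-1\}$ for the residue of $c$.

The following is a case of the Chevalley--Weil formula \cite{CW}. See \cite{AK} for related computations with the Hodge bundle.

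\begin{lem}\label{CWlem}
We have
$$\mu(j,q)=(2q-1)(h-1)+\frac1p\sum_{c\in\F_p^\times} n_c\big(q(p-1)-\langle jc^{-1}-q\rangle\big).$$
\end{lem}

\begin{proof}
Near a fixed point where $f(z)=\zeta^cz$, the differential $z^\nu dz^q$ has eigenvalue $\zeta^j$ exactly when $\nu\equiv jc^{-1}-q \pmod p$. Hence the $\zeta^j$-eigensheaf of the direct image of $K^q$ on $S_g/\pi$ is a line bundle of degree
$$\frac1p\Big(q(2g-2)-\sum_c n_c\langle jc^{-1}-q\rangle\Big).$$
Its first cohomology is a summand of $H^1(S_g,K^q)=0$. Now apply Riemann--Roch and \eqref{RH}.
\end{proof}

With the convention that $n_{j/q}=0$ when $p\mid q$, the lemma gives
\begin{align}
\mu(j,q+1)-\mu(j,q)&=2h-2+n-n_{j/q},\label{diff}\\
\mu(1,p)&=(2p-1)(h-1)+n(p-1)-\frac1p\sum_c n_c\langle c^{-1}\rangle.\label{atp}
\end{align}

\begin{thm}[{\bf Upper bound}]\label{ub}
If $p$ is odd, then $m(\pi,\Gamma_g)$ divides $s(\pi)p^{d(\pi)}$. If $p=2$, then $m(\pi,\Gamma_g)$ is a power of $2$ dividing both $2h-2$ and $g-h$.
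\end{thm}

\begin{proof}
The spaces $H^0(K^q)$ form a $\Gamma_g$-equivariant vector bundle over Teichm\"uller space, and so define a vector bundle over $B\Gamma_g$. For a suitable generator $u$, its total Chern class restricts on $\pi$ to
$$c_q(u)=\prod_{j\in\F_p^\times}(1+ju)^{\mu(j,q)}\in\F_p[u].$$
Write $m(\pi,\Gamma_g)=m_0p^b$ with $p\nmid m_0$. We argue as in \cite[Proposition 6]{GLT}. Each $c_q$ is the $p^b$-th power of a polynomial in $u^{m_0}$. So $p^b$ divides every $\mu(j,q)$, and the multiset of roots of $c_q$ is stable under the $m_0$-th roots of unity of $\overline{\F}_p$. For large $q$ this multiset is non-empty. Therefore those roots of unity lie in $\F_p^\times$, and each of them, say $c$, satisfies $\mu(cj,q)=\mu(j,q)$ for all $j$ and $q$. By \eqref{diff} we get $n_{cj}=n_j$ for all $j$. Thus $m_0$ divides $s(\pi)$ if $p$ is odd, and $m_0=1$ if $p=2$.

Taking $q=p$ in \eqref{diff} shows that $p^b$ divides $2h-2+n$. The other values of $q$ then show that $p^b$ divides every $n_j$. Hence it divides $n$ and $2h-2$.

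If $p$ is odd, then $p^b\mid h-1$, and \eqref{atp} shows that $p^{b+1}$ divides $\sum n_c\langle c^{-1}\rangle$. This says that $b\leqslant d(\pi)$. If $p=2$, then $2^b$ divides $\mu(1,2)-(2h-2)=h-1+n/2=g-h$.
\end{proof}

\begin{lem}\label{ub2}
For every $g\geqslant 2$, the invariant $Y(\Gamma_g,2)$ divides the number displayed in Theorem \ref{main2}.
\end{lem}

\begin{proof}
Since $2(g-1)=2(g-h)+(2h-2)$, Theorem \ref{ub} shows that $m(\pi,\Gamma_g)$ divides $2^{\alpha+1}$. Suppose that equality holds and $\alpha\geqslant1$. Then $h-1\equiv g-1\equiv2^\alpha\pmod{2^{\alpha+1}}$. As $h-1\geqslant-1$, this forces $h-1\geqslant2^\alpha$. Now \eqref{RH} gives $g-1\geqslant2^{\alpha+1}$, so $l\neq1$.
\end{proof}

\section{A lower bound at odd primes}\label{odd}

All actions below preserve orientation. An action of a finite group $G$ on $S_g$ with \emph{signature} $(h;e_1,\dots,e_r)$ corresponds to an epimorphism
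$$\Big\langle A_1,B_1,\dots,A_h,B_h,\gamma_1,\dots,\gamma_r\ \Big|\ \prod[A_i,B_i]\prod\gamma_i=\gamma_1^{e_1}=\dots=\gamma_r^{e_r}=1\Big\rangle\longrightarrow G$$
that preserves the orders of the $\gamma_i$, and then $2g-2=|G|\big(2h-2+\sum(1-1/e_i)\big)$. The image of $\gamma_i$ is the \emph{monodromy} of the $i$-th cone point. It rotates through $1/e_i$ of a turn at some point above that cone point.

We use J.~Nielsen's theorem \cite{Nie}: two actions of a cyclic group on $S_g$ with the same multiset of monodromies are conjugate by an orientation-preserving homeomorphism.

\begin{lem}\label{cyclic}
Let $p$ be any prime, let $C=\Z/p^e$ act on $S_g$, and let $\pi\leqslant C$ have order $p$. Suppose that multiplication by a unit $r$ preserves the multiset of monodromies. If $H^{2k}(\Gamma_g;\Z)\to H^{2k}(\pi;\Z)$ is non-zero and $k>0$, then $r^k\equiv1\pmod{p^e}$.
\end{lem}

\begin{proof}
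By Nielsen's theorem, multiplication by $r$ is induced by conjugation in $\Gamma_g$. It therefore fixes every class restricted from $\Gamma_g$. A class that is non-zero on $\pi$ generates $H^{2k}(C;\Z)\cong\Z/p^e$, and multiplication by $r$ acts on this group as $r^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainodd}]
Let $k>0$ be such that the restriction to $\pi$ is non-zero in degree $2k$. By Theorem \ref{ub} it suffices to show that $s(\pi)$ and $p^d$ divide $k$, where $d=d(\pi)$.

The monodromies of $\pi$ are the elements $f^{j^{-1}}$, with multiplicities $n_j$. Lemma \ref{cyclic} with $C=\pi$ thus gives $s(\pi)\mid k$.

Assume that $d\geqslant1$ and write $h-1=p^d(h'-1)$. Since $h\geqslant0$ and $p^d\geqslant3$, we have $h'\geqslant1$. Define an action of $C=\Z/p^{d+1}$ with quotient of genus $h'$ as follows. Send $A_1$ to $1$ and the other handle generators to $0$. For each $j$, take $n_j/p^d$ cone points of order $p$ with monodromy $j^{-1}p^d$. The monodromies add up to zero by the definition of $d$, so the action exists.

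The element $p^d\in C$ has the same fixed point data as $f$. So the surface has genus $g$, and by Nielsen's theorem we may assume that $\pi\leqslant C$. Multiplication by $1+p$ fixes all the monodromies. By Lemma \ref{cyclic} we have $(1+p)^k\equiv1\pmod{p^{d+1}}$, that is, $p^d\mid k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We always have $s(\pi)\mid p-1$ and $d(\pi)\leqslant\alpha$. A free action, with $h-1=lp^{\alpha-1}$, has $s(\pi)=p-1$ and $d(\pi)=\alpha-1$. It remains to decide when $d(\pi)=\alpha$ occurs.

If it does, write $h-1=ip^\alpha$ and $n=jp^\alpha$. Then $i\geqslant0$, and \eqref{RH} reads $l=ip+j(p-1)/2$. We have $j\neq0$ because $p\nmid l$. We have $j\neq1$ because a single non-zero residue cannot add up to zero.

Conversely, given $i\geqslant0$ and $j\geqslant2$, choose $j$ non-zero residues with sum zero. Use each of them $p^\alpha$ times as a monodromy over a surface of genus $ip^\alpha+1$. This gives an action on $S_g$ with $d(\pi)=\alpha$.
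\end{proof}

\section{A lower bound at the prime $2$}\label{two}

For $N\geqslant2$ consider the generalized quaternion group of order $2^{N+1}$,
$$Q=Q_N=\langle x,y\mid x^{2^N}=1,\ y^2=x^{2^{N-1}},\ yxy^{-1}=x^{-1}\rangle,$$
and let $\pi=\langle y^2\rangle$ be its only subgroup of order $2$. Let $\varphi$ be the automorphism $x\mapsto x^5$, $y\mapsto y$, and put $G_N=Q_N\rtimes_\varphi\Z$.

Let $v\in H^4(Q;\Z)$ be the second Chern class of the standard representation $V\colon Q\to SU(2)$. The cohomology of $Q$ is periodic \cite[Chapter XII]{CE}. The group $H^{4i}(Q;\Z)$ is cyclic of order $2^{N+1}$ on $v^i$, and $v$ restricts to $u^2$ on $\pi$. The group $H^{4i+2}(Q;\Z)=v^iH^2(Q;\Z)$ restricts to zero on $\pi$, since $\pi\leqslant[Q,Q]$. Comparing characters gives $\varphi^*V=\psi^5V$, where $\psi^5$ is the Adams operation. Hence $\varphi^*v=25v$, and so
\begin{equation}\label{phi}
\varphi^*(v^{k/2})=5^kv^{k/2}\quad\text{for even }k.
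\end{equation}
Recall also that $\nu_2(5^k-1)=\nu_2(k)+2$, where $\nu_2$ is the $2$-adic valuation.

By an \emph{action} of $G_N$ we mean one that is faithful on $Q$. We call it \emph{good} if the generator of $\Z$ induces a homeomorphism of the quotient by $Q$ that is the identity on some disc.

\begin{lem}\label{quat}
If $Q_2$ acts faithfully on $S_g$, then $m(\pi,\Gamma_g)$ is even. If $G_N$ acts on $S_g$, then $2^{N-1}$ divides $m(\pi,\Gamma_g)$.
\end{lem}

\begin{proof}
Suppose that a class of degree $2k>0$ is non-zero on $\pi$. Then $k$ is even and the class restricts to a generator of $H^{2k}(Q;\Z)$. In the second case this generator is fixed by $\varphi$, so $2^{N+1}$ divides $5^k-1$ by \eqref{phi}.
\end{proof}

\begin{lem}\label{exist}
Let $N\geqslant3$ and $t\geqslant0$. There is a good action of $G_N$ on $S_g$, in which $\pi$ has $n$ fixed points, in each of the following cases:
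\begin{enumerate}
\item[(a)] $g-1=2^{N-1}(2+t)$ and $n=2^N(2+t)$;
\item[(b)] $g-1=2^{N-2}(7+2t)$ and $n=2^{N-1}(5+2t)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $y_e=x^ey$. This element has order $4$, and $y_ey_{e'}y_e^{-1}=y_{2e-e'}$. We take a quotient of genus $0$ with monodromies
$$y_0,\ y_1,\ y_1,\ y_e,\ c_1,\ \dots,\ c_r.$$
In case (a) the $c_i$ are $t$ copies of $y^2$. In case (b) they are $t$ copies of $y^2$ together with $x^{2^{N-2}}$. Since $y_0y_1y_1y_e=x^{-e}$, we choose $e$ with $x^e=c_1\cdots c_r$. Then $4e\equiv0\pmod{2^N}$, so $\varphi$ fixes $y_e$ as well as the $c_i$. Every non-trivial stabilizer contains $\pi$, so $n=|Q|\sum1/e_i$. This and the Riemann--Hurwitz formula give the stated values of $n$ and $g$.

The two half-twists of the first three cone points change a triple of monodromies $(y_{i},y_{j},y_{k})$ by replacing $(i,j,k)$ with $(2i-j,i,k)$ and with $(i,2j-k,j)$, respectively. They preserve $i-j+k$. On the pair $(a,b)=(i-j,j-k)$ they act by $(a,b)\mapsto(a,a+b)$ and $(a,b)\mapsto(a-b,b)$. These maps generate $SL_2(\Z)$, which is transitive on the primitive vectors of $(\Z/2^N)^2$. So some braid carries $(-1,0)$ to $(-5,0)$, and hence carries $(y_0,y_1,y_1)$ to $(y_0,y_5,y_5)$.

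This braid is supported in a disc around the three points, and it changes the epimorphism by $\varphi$. It therefore lifts to a homeomorphism of $S_g$ that normalizes $Q$. This lift or its inverse induces $\varphi$.
\end{proof}

Case (b) covers all odd $l\geqslant7$. For smaller $l$ we need the next result, whose proof is given at the end of the section.

\begin{thm}[{\bf Removing branch points}]\label{remove}
Let $N\geqslant3$. Suppose that $G_N$ has a good action on $S_{g'}$ in which $\pi$ has $n'$ fixed points, and that
$$n:=n'-2^{N+1}\geqslant4N+6.$$
Then for $g=g'-2^N$ the group $\Gamma_g$ has a subgroup $\pi'$ of order $2$ such that $2^{N-1}$ divides $m(\pi',\Gamma_g)$.
\end{thm}

Three small genera are handled directly.

\begin{lem}\label{small}
For $g=5,7,11$ there is a subgroup $\pi\leqslant\Gamma_g$ of order $2$ with $4\mid m(\pi,\Gamma_g)$.
\end{lem}

\begin{proof}
For $g=7$ and $g=11$, let $Q_3$ act with signature $(1;4)$ and $(1;4,2)$, respectively. Send $A_1\mapsto x$ and $B_1\mapsto y$, so that $[A_1,B_1]\mapsto x^2$. The monodromies are $x^{-2}$ in the first case and $x^2,y^2$ in the second, and $\varphi$ fixes them. The square of a Dehn twist replaces $A_1$ by $A_1B_1^2$ and fixes the other generators. Since $xy^2=x^5$, it lifts to give an action of $G_3$, and Lemma \ref{quat} applies.

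For $g=5$, let $L=(\Z/2)^4$ be generated by $\ell_1,\dots,\ell_5$ with $\sum\ell_i=0$. Let it act with signature $(0;2,2,2,2,2)$ and these monodromies. Lifting half-twists shows that every permutation of the $\ell_i$ is induced by conjugation in $\Gamma_5$.

Define $t_i\in H^1(L;\F_2)$ by $t_i(\ell_j)=1$ if and only if $i\neq j$. Then $H^*(L;\F_2)=\F_2[t_1,\dots,t_5]/(\sum t_i)$. As $5$ is odd, the permutation module on the $t_i$ is the sum of $H^1(L;\F_2)$ and a trivial module. So the ring of invariants is $\F_2[w_2,w_3,w_4,w_5]$, where the $w_i$ are the elementary symmetric functions. On $\pi=\langle\ell_1\rangle$ the class $w_4$ is non-zero and the other three vanish.

Thus an integral class of degree $2k$ that is non-zero on $\pi$ reduces to a polynomial that contains the monomial $w_4^{k/2}$ and is killed by $\Sq^1$. The derivation $\Sq^1$ preserves the ideal $(w_2,w_3)$. Modulo this ideal it sends $w_4^iw_5^j$ to $i\,w_4^{i-1}w_5^{j+1}$. Hence $k/2$ is even.
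\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Lemma \ref{ub2} only the lower bounds are needed.

The group $Q_2$ acts on $S_{2+2t}$ with signature $(0;4,4,4,2,\dots,2)$, where $2$ occurs $t$ times, and on $S_3$ with signature $(1;2)$. So Lemma \ref{quat} settles even $g$ and $g=3$. Lemma \ref{small} settles $g=5,7,11$. If $\alpha\geqslant1$ and $l\geqslant7$, apply Lemmas \ref{quat} and \ref{exist}(b) with $N=\alpha+2$ and $l=7+2t$.

For $l=1,3,5$ we apply Theorem \ref{remove} to the following actions from Lemma \ref{exist}. The last column is the range in which $n\geqslant4N+6$.
$$
\begin{array}{c|c|c|c|c|c|c}
l&\text{case}&N&t&g'-1&n&\text{range}\\ \hline
1&\text{(a)}&\alpha+1&1&3\cdot2^\alpha&2^{\alpha+1}&\alpha\geqslant4\\
3&\text{(b)}&\alpha+2&0&7\cdot2^\alpha&2^{\alpha+1}&\alpha\geqslant4\\
5&\text{(b)}&\alpha+2&1&9\cdot2^\alpha&3\cdot2^{\alpha+1}&\alpha\geqslant2
\end{array}
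$$
In each row $g'-2^N=2^\alpha l+1$, and $2^N$ is the claimed value of the invariant.

The genera that remain are $9$, $13$ and $25$. They carry actions of $\Z/16$, $\Z/16$ and $\Z/32$ with signatures $(1;2,2)$, $(1;4,4)$ and $(1;4,4)$, respectively. Lemma \ref{cyclic} with $r=5$ shows that $Y(\Gamma_g,2)$ is divisible by $8$, $8$ and $16$. These are half of the upper bounds.
\end{proof}

\medskip

\noindent{\bf Proof of Theorem \ref{remove}.} We first show that the argument of Lemma \ref{quat} only uses a small skeleton of the classifying space of $G_N/\pi$. We then compare two spaces of branched double covers in that range.

\medskip

\noindent{\bf The quaternion group over a skeleton.} Let $D=Q/\pi$, a dihedral group of order $2^N\geqslant8$. Consider the fibration $B\pi\to BQ\to BD$, and let $X_s\subset BQ$ be the preimage of the $s$-skeleton of $BD$.

\begin{lem}\label{skel}
Let $k\geqslant8N+10$ be even.
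\begin{enumerate}
\item[(i)] The restriction $H^{2k}(Q;\Z)\to H^{2k}(X_{2N};\Z)$ is injective.
\item[(ii)] Every class in $H^{2k}(X_{2N+3};\Z)$ restricts on $X_{2N}$ to a multiple of $v^{k/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\xi$ be the standard real $2$-dimensional representation of $D$. We have
$$A:=H^*(D;\F_2)=\F_2[a_1,a_2,w]/(a_1a_2),$$
with $w_1(\xi)=a_1+a_2$ and $w_2(\xi)=w$ \cite[Chapter IV]{AM}. The group $Q\subset SU(2)$ is the preimage of $D\subset SO(3)$, embedded by $\xi\oplus\det\xi$. So the extension class is $\omega=w+a_1^2+a_2^2$, and $\omega_1:=\Sq^1\omega=w(a_1+a_2)$. The element $\omega$ is not a zero divisor in $A$. In $A/(\omega)=\F_2[a_1,a_2]/(a_1a_2)$ the element $\omega_1=a_1^3+a_2^3$ is not a zero divisor either. The quotient $A/(\omega,\omega_1)$ vanishes in degrees $\geqslant4$.

In the integral Serre spectral sequence of $BQ\to BD$ the odd rows vanish. Thus $E_3=E_2$, and $E_3^{*,2j}=A\,u^j$ for $j>0$. In the mod $2$ spectral sequence the generator $t\in H^1(\pi;\F_2)$ transgresses to $\omega$. So its $E_3$-page is $(A/(\omega))[t^2]$, and $t^2$ transgresses to $\omega_1$. Reduction mod $2$ sends $u$ to $t^2$, and therefore
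\begin{equation}\label{d3}
d_3(\eta u^j)\equiv j\,\omega_1\eta\,u^{j-1}\pmod\omega\qquad(\eta\in A,\ j\geqslant2).
\end{equation}

The elements $u^2$ and $\omega u$ are permanent cycles, representing $v$ and $2v$. By naturality it is enough to check this for $BSU(2)\to BSO(3)$. There the image of $H^4(BSO(3);\Z)$ has index $4$ in $H^4(BSU(2);\Z)=\Z c_2$. The only other terms of total degree $4$ are $\F_2u^2$ and $\F_2w_2u$. Both must survive, and they represent $c_2$ and $2c_2$.

\smallskip

\noindent\emph{Claim. If $k$ is even and $0\leqslant 2i\leqslant k-2$, then every $d_3$-cycle in $E_3^{2i,2k-2i}$ is, modulo boundaries, a multiple of $\omega^iu^{k-i}$.}

\smallskip

We use induction on $i$, for all $k$ at once. The case $i=0$ is clear. Let $\eta u^{k-i}$ be a cycle with $i\geqslant1$. If $i$ is odd, then \eqref{d3} gives $\omega_1\eta\in(\omega)$, so $\eta\in(\omega)$. If $i$ is even, then $\eta$ has degree at least $4$, so $\eta\equiv\omega_1\eta''\pmod\omega$ for some $\eta''$. After subtracting $d_3(\eta''u^{k-i+1})$ we again have $\eta\in(\omega)$.

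Hence the cycle can be written as $(\omega u)\cdot\eta'u^{k-i-1}$. Multiplication by $\omega u$ is injective on the positive rows, and $k-i-2>0$. So $\eta'u^{k-i-1}$ is a cycle. The case $(k-2,i-1)$ now proves the claim.

Note that $\omega^iu^{k-i}=(\omega u)^i(u^2)^{k/2-i}$ represents $2^iv^{k/2}$.

\smallskip

To prove (ii), take a class on $X_{2N+3}$ of filtration at least $2i$, where $i\leqslant N$. The group $H^s(D;\F_2)$ restricts bijectively to the $(2N+3)$-skeleton for $s\leqslant2N+2$, and injectively for $s=2N+3$. So the leading term of the class is a $d_3$-cycle in the spectral sequence of $BQ$. By the claim, subtracting a multiple of $2^iv^{k/2}$ raises the filtration to at least $2i+2$. After $N+1$ such steps the class vanishes on $X_{2N}$.

To prove (i), let $F^s$ be the kernel of the restriction from $H=H^{2k}(Q;\Z)$ to $X_{s-1}$. We first bound the length of this filtration. Consider the representations $\lambda_1=\xi\otimes\C$ and $\lambda_2=(\det\xi\otimes\C)^{\oplus2}$. Their second Chern classes in $H^4(Q;\Z)$ vanish on $\pi$, so they are even multiples of $v$. Hence the Euler classes of $\lambda_1^{\oplus(N+1)}$ and $\lambda_2^{\oplus(N+1)}$ are zero in $H^*(Q;\Z)$.

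Let $M$ be the product of the unit spheres of these two representations. By the Gysin sequence, $H$ injects into the cohomology of $EQ\times_QM$. The non-trivial rotations in $D$ have no fixed point on the first sphere, and the reflections have none on the second. So $D$ acts freely on $M$, and the map $EQ\times_QM\to BD$ factors up to homotopy through $M/D$, which has dimension $8N+6$. It follows that $F^{8N+7}=0$.

By the claim, $F^{2i}\subset2^iH+F^{2i+2}$ for $2i\leqslant8N+8$. Descending induction gives $F^{2i}\subset2^iH$ in this range. Thus $F^{2N+1}=F^{2N+2}\subset2^{N+1}H=0$.
\end{proof}

\noindent{\bf Spaces of branched double covers.} Take an action as in Theorem \ref{remove}. The group $\overline G=G_N/\pi=D\rtimes\Z$ acts on the surface $\Sigma=S_{g'}/\pi$. In $S_{g'}/Q$ choose closed discs $U\subset\operatorname{int}U^+$, without cone points, on which the generator of $\Z$ acts as the identity. Choose also an arc in $\operatorname{int}U^+\setminus U$.

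Let $W\subset W^+\subset\Sigma$ be the preimages of the discs. Each is a union of $2^N$ discs. Let $P\subset\Sigma$ be the preimage of the two ends of the arc, so that $|P|=2^{N+1}$. Let $\theta_P\in H^1(\Sigma\setminus P;\F_2)$ be the intersection number with the preimage of the arc. All of these objects are $\overline G$-invariant.

Let $Z$ be $W$ or $W^+$, and let $r>0$ be even. We define $\Cov_r(Z)$ to be the space of pairs $(c,\theta)$, where $c$ is a set of $r$ points of $\Sigma\setminus Z$ and $\theta\in H^1(\Sigma\setminus c;\F_2)$ is non-zero on a small loop around each point of $c$. Such a pair determines a double cover $S_{c,\theta}\to\Sigma$ branched over $c$.

The space $\Cov_r(Z)$ is a regular covering of the unordered configuration space $\Conf_r(\Sigma\setminus Z)$, with deck group $H^1(\Sigma;\F_2)$. It is connected, because dragging a point of $c$ along a loop adds the Poincar\'e dual of that loop to $\theta$. The integers $n$ and $n'$ are even, and we put
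$$B=E\overline G\times_{\overline G}\Cov_n(W^+),\qquad B'=E\overline G\times_{\overline G}\Cov_{n'}(W).$$
The equivariant map $(c,\theta)\mapsto(c\cup P,\theta+\theta_P)$ induces a map $\sigma\colon B\to B'$, which we replace by an inclusion of CW complexes.

\begin{lem}\label{stab}
$H^i(B',B;\F_2)=0$ for $i\leqslant n/2$.
\end{lem}

\begin{proof}
We use the stability theorem of D.~McDuff and G.~Segal \cite{McD,Seg}, in the form of \cite[Theorem A]{RW}. It states that, for the interior of a compact connected manifold of dimension at least $2$ with non-empty boundary, adding a point near the boundary induces isomorphisms $H_i(\Conf_r;\Z)\to H_i(\Conf_{r+1};\Z)$ for $2i\leqslant r$.

The map $c\mapsto c\cup P$ is homotopic to a composite of such maps, starting at $r=n$. So its relative homology with $\F_2$ coefficients vanishes in degrees $\leqslant n/2$. The deck group is a $2$-group, so its group algebra over $\F_2$ has a finite filtration with trivial quotients. Therefore the same vanishing holds for $\Cov_n(W^+)\to\Cov_{n'}(W)$. The Serre spectral sequence over $B\overline G$ finishes the proof.
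\end{proof}

\begin{lem}\label{gerbe}
There are principal $B\pi$-fibrations $X\to B$ and $X'\to B'$ with the following properties.
\begin{enumerate}
\item[(a)] $X$ is equivalent to $\sigma^*X'$.
\item[(b)] There is a map $X\to B\Gamma_g$ whose restriction to the fibre is induced by an isomorphism of $\pi$ onto a subgroup $\pi'\leqslant\Gamma_g$.
\item[(c)] There is a map $B\overline G\to B'$ that pulls $X'$ back to $BG_N\to B\overline G$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal H_0(Z)$ be the identity component of the group of homeomorphisms of $\Sigma$ that fix $Z$ pointwise. It is weakly contractible \cite{Ham}. The group $\mathcal H(Z)=\mathcal H_0(Z)\rtimes\overline G$ acts on $\Sigma$. It acts transitively on $\Cov_r(Z)$, by connectedness and isotopy extension. Hence $E\overline G\times_{\overline G}\Cov_r(Z)$ is a classifying space for the stabilizer in $\mathcal H(Z)$ of any point $(c,\theta)$.

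Each element of this stabilizer has exactly two lifts to $S_{c,\theta}$. The pairs formed by an element and one of its lifts make up a central extension of the stabilizer by the deck group $\pi$. The classifying spaces of these extensions are $X$ and $X'$. By transitivity they do not depend on $(c,\theta)$, up to equivalence.

For (a), the stabilizer of $(c,\theta)$ in $\mathcal H(W^+)$ is contained in the stabilizer of $(c\cup P,\theta+\theta_P)$ in $\mathcal H(W)$. The two double covers are isomorphic over $\Sigma\setminus W^+$, and lifts are determined by their restrictions to that part. So the second extension restricts to the first.

For (b), the extension acts on $S_{c,\theta}$. This cover has $2^{N+1}$ fewer branch points than $S_{g'}\to\Sigma$, so its genus is $g'-2^N=g$. It is at least $2$ because $n\geqslant18$, and so the deck involution is non-trivial in $\Gamma_g$.

For (c), the cover $S_{g'}\to\Sigma$ is a point of $\Cov_{n'}(W)$ fixed by $\overline G$, and the extension of $\overline G$ by its lifts is $G_N$.
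\end{proof}

\begin{proof}[End of the proof of Theorem \ref{remove}]
Let $\pi'$ be as in Lemma \ref{gerbe}(b). Suppose that some $z\in H^{2k}(\Gamma_g;\Z)$ is non-zero on $\pi'$, with $k>0$ and $2^{N-1}\nmid k$. Replacing $z$ by a power, we may assume that $\nu_2(k)=N-2$ and $k\geqslant8N+10$. In particular $k$ is even. Pull $z$ back to $X$, and put $R=2N+3$, so that $R\leqslant n/2$.

The relative Serre spectral sequence for $H^*(X',X;\Z)$ has $E_2^{s,q}=H^s(B',B;H^q(\pi;\Z))$. If $s+q=2k+1$ and $s\leqslant R$, then $q>0$, so the coefficient group is $\F_2$ or $0$. These terms vanish by Lemma \ref{stab}. Thus the coboundary of $z$ has filtration greater than $R$. This means that $z$ extends to the part of $X'$ lying over the union of $B$ and the $R$-skeleton of $B'$. Since $B'$ is connected, the extension restricts to $u^k$ on every fibre.

Realize $B\overline G$ as the mapping torus of a cellular self-map of $BD$, and make the map of Lemma \ref{gerbe}(c) cellular. We obtain a class on the part of $BG_N$ over the $R$-skeleton of $B\overline G$, and it is non-zero on the fibre. That skeleton contains the $(2N+3)$-skeleton of $BD$. So by Lemma \ref{skel}(ii) the class restricts on $X_{2N}$ to $\lambda v^{k/2}$ for some odd $\lambda$.

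The same skeleton contains the mapping torus of the $2N$-skeleton of $BD$. So this restriction is invariant under the monodromy, which is induced by $\varphi$. By \eqref{phi}, the class $(5^k-1)\lambda v^{k/2}$ vanishes on $X_{2N}$. By Lemma \ref{skel}(i) it vanishes in $H^{2k}(Q;\Z)$, and therefore $2^{N+1}$ divides $5^k-1$. This contradicts $\nu_2(5^k-1)=\nu_2(k)+2=N$.
\end{proof}

\end{document}
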